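\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\swapnumbers
\theoremstyle{definition}
\newtheorem{para}{}[section]
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{corollary}[para]{Corollary}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bdy}{\partial}
\newcommand{\voct}{v_{\rm oct}}
\newcommand{\Lstd}{L_{\rm std}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\volt}{volt}
\DeclareMathOperator{\Guts}{Guts}

\begin{document}

\title{The lowest-volume hyperbolic link in the $3$--torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every hyperbolic link in the $3$--torus has volume at least $2\voct = 7.3277\ldots$. Equality holds only for the union of three disjoint coordinate circles, whose complement is that of the Borromean rings. This confirms a conjecture recorded by Kegel, Ray, Spreer, Thompson, and Tillmann, and answers their question of whether a volume-minimizing link in a closed $3$--manifold can require more than one component.

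We also show that the required number of components is unbounded, and that the minimal volume can be multiplicative under a covering of non-hyperbolic manifolds. The proofs combine the guts inequality of Agol, Storm, and Thurston with an analysis of essential surfaces that meet the link as few times as possible.
\end{abstract}

\maketitle

\section{Introduction}

A finite-volume hyperbolic metric on a $3$--manifold is unique up to isometry, so its volume depends only on the topology. J{\o}rgensen and Thurston proved that these volumes form a well-ordered set \cite{Notes}. Every non-empty class of hyperbolic $3$--manifolds therefore has a member of least volume, although identifying it is usually difficult. Among orientable manifolds, this was done by Gabai, Meyerhoff, and Milley for the class of all manifolds \cite{GMM,Milley}, by Cao and Meyerhoff for cusped manifolds \cite{CM}, by Agol for manifolds with two cusps \cite{Agol}, and by Yoshida for manifolds with four cusps \cite{Yoshida}.

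\begin{para}\textbf{Topological volume.}
This paper concerns the class of link complements in a fixed closed, orientable $3$--manifold $M$. Every such $M$ contains a hyperbolic link \cite{Myers}. The \emph{topological volume} $\volt(M)$, introduced in \cite{BBBMP}, is the least volume of the complement of a hyperbolic link in $M$, where the empty link is allowed. A link realizing this volume is a \emph{minimizer}, and $h(M)$ denotes the least number of components of a minimizer.

Kegel, Ray, Spreer, Thompson, and Tillmann have studied these invariants systematically \cite{KRSTT}. They list the non-hyperbolic manifolds with $\volt(M) \le 3.07$, and describe the minimizers of all but finitely many lens spaces. In these examples $h(M)=1$, and they leave open whether $h(M)>1$ can occur. They also record a conjecture that supplies a candidate \cite[Section 3.1]{KRSTT}. Let $\TT^3 = \RR^3/\ZZ^3$, and let $\Lstd \subset \TT^3$ be the union of the three circles
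\[
\{(t,0,\tfrac12)\}, \qquad \{(\tfrac12,t,0)\}, \qquad \{(0,\tfrac12,t)\}.
\]
It is well known that $\TT^3-\Lstd$ is the complement of the Borromean rings. Its volume is $2\voct$, where $\voct = 3.6638\ldots$ is the volume of a regular ideal octahedron. The conjecture is that $\Lstd$ is a minimizer, and that no minimizer has fewer components. Yoshida's theorem gives the bound $2\voct$ for links with at least four components, while Agol's gives only $\voct$ for links with two or three.

We prove the conjecture, together with a uniqueness statement.
\end{para}

\begin{theorem}\label{Thm:IntroTorus}
Every hyperbolic link $L \subset \TT^3$ satisfies
\[
\vol(\TT^3-L) \ge 2\voct,
\]
with equality if and only if some diffeomorphism of $\TT^3$ carries $L$ to $\Lstd$. In particular, $\volt(\TT^3)=2\voct$ and $h(\TT^3)=3$.
\end{theorem}

The proof is completed in \S\ref{ProofTorus}.

If $X \to Y$ is a $d$--fold cover, then lifting a minimizer shows that $\volt(X) \le d \volt(Y)$. It is asked in \cite[Section 2.4]{KRSTT} whether this inequality is always strict for non-hyperbolic manifolds. Our second theorem, proved in \S\ref{ProofMany}, shows that it is not, and also that $h$ is unbounded.

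\begin{theorem}\label{Thm:IntroMany}
There is a closed, orientable, irreducible, toroidal $3$--manifold $M$ which has, for every $d \ge 1$, a $d$--fold cyclic cover $M_d$ such that
\[
\volt(M_d) = d \volt(M) \qquad \text{and} \qquad h(M_d) \ge d.
\]
\end{theorem}

We do not compute $h(M_d)$ exactly. Thus the finer problem in \cite{KRSTT}, of exhibiting a manifold with $h=n$ for every $n$, is not settled here.

\begin{para}\textbf{Outline of the proofs.}
Let $L \subset \TT^3$ be a minimizer. An essential torus $T$ that meets $L$ as few times as possible in its homology class gives an essential surface in the link exterior. By a theorem of Agol, Storm, and Thurston \cite{AST}, each unit of negative Euler characteristic in the guts of this surface accounts for a volume of $\voct$. We need two units. A poorly chosen torus may provide only one, or none if it is a fiber.

Suppose that some component of $L$ crosses $T$ in both directions. In Sections \ref{Sec:Cutting} and \ref{Sec:Both}, we show that $L$ must then be braided with respect to $T$ outside a single ball. A torus with this property can be tilted, as a fiber can. It follows that the norm on $H^1(\TT^3;\RR)$ that counts intersections with $L$ is linear near the class of $T$. Applying this to the vertices of plane sections of the unit ball, we find that the components of $L$ must span $H_1(\TT^3;\RR)$.

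It then follows that $L$ has three components. In Section \ref{Sec:Three}, we cut along two parallel tori and find guts on both sides. Each side must consist of a single regular ideal octahedron, and this identifies the link.

For Theorem \ref{Thm:IntroMany}, we take $M$ to be a double, in which the essential tori are separated by long chains of hyperbolic blocks with geodesic boundary. The link must meet every essential torus, but each block that it traverses costs a definite amount of volume.
\end{para}

\begin{para}\textbf{A bibliographical note.}
The use of guts to solve minimal volume problems is due to Agol \cite{Agol}, and was extended by Yoshida \cite{Yoshida}. The ladders of Lemma \ref{Lem:NoCollar} are a form of Agol's procedure for removing accidental parabolics, and the count of annuli there is similar to Yoshida's. Minimizing the intersection of an essential torus with a link, and using minimality to restrict the $I$--bundles in its complement, is a technique that Futer and Shalen apply to the singular locus of an orbifold \cite{FS}. Lemma \ref{Lem:Tilt} adapts Thurston's proof that fibered classes form an open set \cite{Norm}. A related connection between guts and the faces of the Thurston norm appears in work of Agol and Zhang \cite{AZ}.
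\end{para}

\section{Preliminaries}

\begin{para}\textbf{Conventions.}
All $3$--manifolds are smooth and orientable. We call a compact $3$--manifold with empty or toral boundary \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. The exterior of a link $L$ is denoted $E(L)$. A torus in a closed $3$--manifold is \emph{essential} if it is embedded and $\pi_1$--injective. A component of a link is \emph{unknotted} if it bounds an embedded disk, which may meet the other components.
\end{para}

\begin{para}\label{Gromov}\textbf{Gromov norm.}
For a compact $3$--manifold $E$ with empty or toral boundary, let $V(E)$ be its Gromov norm multiplied by the volume of a regular ideal tetrahedron. We use the following standard facts \cite{Soma}, \cite[Chapters 5 and 6]{Notes}.
\begin{enumerate}
\item $V(E)$ is the total volume of the hyperbolic pieces in the geometric decomposition of $E$. It is unchanged by cutting along an incompressible torus.
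\item Dehn filling does not increase $V$. It strictly decreases $V$ if $E$ is hyperbolic.
\item All sufficiently long manifold or orbifold fillings of a hyperbolic manifold are hyperbolic.
\end{enumerate}
By (2), (3), and Yoshida's theorem \cite{Yoshida}, a hyperbolic manifold with at least four cusps has volume at least $2\voct$.
\end{para}

\begin{para}\label{Pieces}\textbf{Pieces and guts.}
Let $N$ be hyperbolic. Let $S \subset N$ be a properly embedded, two-sided, incompressible surface, all of whose components have negative Euler characteristic. Let $Q$ be the result of cutting $N$ along $S$, and let $\bdy_0 Q \subset \bdy Q$ consist of the two copies of $S$. The remainder of $\bdy Q$ consists of \emph{parabolic} annuli and tori.

By the characteristic submanifold theory \cite{JS,Jo}, there is a family of disjoint incompressible \emph{frontier annuli} in $Q$, with boundary in $\bdy_0 Q$, which cuts $Q$ into \emph{pieces} of the following four kinds:
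\begin{itemize}
\item $I$--bundles over surfaces of negative Euler characteristic, meeting $\bdy_0Q$ in the associated $\bdy I$--bundle;
\item solid tori, meeting $\bdy_0 Q$ in incompressible annuli;
\item \emph{cusp collars}, which are product neighborhoods of parabolic tori and meet $\bdy_0Q$ in incompressible annuli;
\item acylindrical pieces, whose disjoint union is $\Guts(Q)$.
\end{itemize}
The \emph{annuli of a piece} are the frontier and parabolic annuli in its boundary, counted with multiplicity.

We take the family to be minimal. Then no frontier annulus is parallel into $\bdy_0 Q$ or to a parabolic annulus, and none has an $I$--bundle on both sides. Moreover, a solid torus whose annuli are longitudinal has at least three annuli.

If $G$ is a piece of the guts, every component of $\bdy_0 G = G \cap \bdy_0 Q$ has negative Euler characteristic, and $\chi(\bdy_0 G) = 2\chi(G)$. Hence $G$ has at most $3|\chi(G)|$ annuli.
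\end{para}

\begin{lemma}\label{Lem:Parabolic}
No cusp collar contains a parabolic annulus. If a solid torus piece $J$ contains a parabolic annulus, then some component of $J \cap \bdy_0 Q$ is non-peripheral in $\bdy_0 Q$.
\end{lemma}

\begin{proof}
The first assertion holds because no incompressible annulus joins distinct components of $\bdy N$. For the second, note that $J$ has a frontier annulus $A$, since no component of $S$ is an annulus. Suppose both curves of $\bdy A$ are peripheral. Sliding them into $\bdy N$ gives an incompressible annulus in $N$, which must be boundary-parallel. The region of parallelism is a solid torus, so it contains no component of $S$. Thus $A$ is parallel into $\bdy_0 Q$ or to a parabolic annulus, a contradiction.
\end{proof}

\begin{para}\label{Octahedral}\textbf{Octahedral pieces.}
A piece $G$ of the guts has a hyperbolic metric in which $\bdy_0 G$ is totally geodesic and the annuli are cusps. We call $G$ \emph{octahedral} if it is built from $|\chi(G)|$ regular ideal octahedra, each with a checkerboard coloring, so that the black faces are glued in pairs and the white faces form $\bdy_0 G$. Every ideal vertex lies on a white face, so such a piece contains no parabolic torus.

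Let $\Gamma(G)$ be the graph whose vertices are the components of $\bdy_0 G$ and whose edges are the annuli of $G$. Any two white faces of an octahedron share exactly one ideal vertex. Thus each octahedron defines a map of graphs $K_4 \to \Gamma(G)$. The images cover $\Gamma(G)$, and the images of adjacent octahedra overlap. Consequently, \emph{if $G$ is octahedral, then $\Gamma(G)$ is connected and is not bipartite.}
\end{para}

\begin{theorem}\label{Thm:AST}
In the setting of \S\ref{Pieces}, let $DQ$ be the double of $Q$ along $\bdy_0 Q$. Then
\[
\vol N \ \ge\ \tfrac12 V(DQ) \ \ge\ \voct\, |\chi(\Guts(Q))|.
\]
If $\vol N = \voct |\chi(\Guts(Q))|$, then every component of $Q$ is either an $I$--bundle or a single octahedral piece.
\end{theorem}

The inequalities are due to Agol, Storm, and Thurston \cite[Theorem 9.1]{AST}. The equality clause is the one used in \cite{Agol,Yoshida}. It combines the rigidity argument of Calegari, Freedman, and Walker \cite[Theorem 5.5 and its proof]{CFW}, which makes the surface totally geodesic, with the equality case of Miyamoto's inequality \cite[Theorem 4.2]{Miyamoto}. We need this clause only to classify the links of volume exactly $2\voct$.

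\begin{lemma}\label{Lem:Outer}
Let $Y$ be a closed, irreducible $3$--manifold with infinite fundamental group, which is either $\TT^3$ or not Seifert fibered. Let $\Lambda \subset Y$ be a link that meets every essential torus. If $Y$ has no essential torus, assume that some component of $\Lambda$ is homotopically non-trivial. Then $Y$ contains a non-empty hyperbolic link of volume at most $V(E(\Lambda))$.
\end{lemma}

\begin{proof}
If a sphere disjoint from $\Lambda$ bounds a ball containing some components, delete them. This preserves the hypotheses and does not increase $V$. We may therefore assume that $E(\Lambda)$ is irreducible.

Each JSJ torus of $E(\Lambda)$ is compressible in $Y$. Hence it bounds either a solid torus or a region contained in a ball. Call these regions, together with the tubular neighborhoods of the components of $\Lambda$, \emph{small}. A small region has cyclic image in $\pi_1 Y$, while its complement carries all of $\pi_1 Y$. Since $\pi_1 Y$ is not cyclic, any two small regions are nested or disjoint. The complement $Z$ of the maximal ones is a single JSJ piece of $E(\Lambda)$.

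Let $R$ be a maximal small region that is not a solid torus, and let $B$ be a ball containing it. If we cap off $B$ to form $S^3$, the complement of $R$ is a solid torus. We can therefore replace $R$ by a solid torus in such a way that $B$ remains a ball. This changes neither $Y$ nor the homomorphism $\pi_1 Z \to \pi_1 Y$. Any other such region still has trivial image in $\pi_1 Y$. Its boundary is thus compressible and bounds a solid torus on neither side, so the region still lies in a ball. Repeating the replacement exhibits $Z$ as the exterior of a non-empty link in $Y$.

Suppose $Z$ is Seifert fibered. No meridian is a fiber, since $\pi_1 Y$ is not a free product of cyclic groups. So the fibration extends to $Y$. Then $Y = \TT^3$, the base is a torus, and $Z$ contains a vertical torus that is essential in $Y$. This contradicts the hypothesis on $\Lambda$. Hence $Z$ is hyperbolic, and $\vol Z \le V(E(\Lambda))$.
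\end{proof}

\begin{corollary}\label{Cor:Minimizer}
Let $L \subset \TT^3$ be a minimizer. Then $\vol E(L) \le 2\voct$, no component of $L$ is unknotted, and every proper sublink of $L$ is disjoint from some essential torus.
\end{corollary}

\begin{proof}
The first assertion follows by comparison with $\Lstd$. If a component were unknotted, then $1/m$ surgery on it, for large $m$, would produce a hyperbolic link in $\TT^3$ of smaller volume. Finally, a proper sublink $\Lambda$ has $V(E(\Lambda)) < \vol E(L)$, so the last assertion follows from Lemma \ref{Lem:Outer}.
\end{proof}

\section{Essential tori}

This section introduces a norm that counts the intersections of a link with essential tori. Its main result, Lemma \ref{Lem:Tilt}, gives a condition under which the norm is locally linear.

An embedded torus in $\TT^3$ is essential exactly when it is homologically non-trivial, and in that case it is dual to a primitive class in $H^1(\TT^3;\ZZ)$. Disjoint essential tori are parallel, and cut $\TT^3$ into copies of $T^2 \times I$.

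For a link $\Lambda \subset \TT^3$ and a primitive class $\phi$, let $w_\Lambda(\phi)$ be the least number of points in which $\Lambda$ meets a transverse torus dual to $\phi$. Set $w_\Lambda(m\phi) = |m|\, w_\Lambda(\phi)$ for $m \in \ZZ$.

\begin{lemma}\label{Lem:Norm}
The function $w_\Lambda$ extends to a seminorm on $H^1(\TT^3;\RR)$. If $\Lambda$ is hyperbolic, then $w_\Lambda$ is a norm, and its unit ball meets each rational plane through the origin in a polygon with rational vertices.
\end{lemma}

\begin{proof}
Given integral classes $\phi$ and $\psi$, choose oriented unions of disjoint essential tori $F$ and $F'$ that realize $w_\Lambda(\phi)$ and $w_\Lambda(\psi)$. Take them transverse, with $F \cap F'$ disjoint from $\Lambda$ and having as few components as possible.

A curve of $F \cap F'$ bounds a disk in $F$ if and only if it bounds one in $F'$. If there are such disks, choose one, $D$, containing the fewest points of $\Lambda$, and innermost subject to this. Say $D \subset F'$. Replace the disk of $F$ bounded by $\bdy D$ with a push-off of $D$. This reduces $F \cap F'$ without adding points of $\Lambda$, a contradiction.

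Hence every curve of intersection is essential, and the oriented cut-and-paste sum of $F$ and $F'$ is a union of tori. If $\phi + \psi = m\theta$ with $\theta$ primitive, at least $|m|$ of these tori are dual to $\pm\theta$. Thus $w_\Lambda(\phi+\psi) \le w_\Lambda(\phi) + w_\Lambda(\psi)$.

A hyperbolic link meets every essential torus. The remaining assertions follow because a seminorm that takes positive integer values at all non-zero lattice points is a norm whose unit ball is a rational polytope \cite[Sections 1 and 2]{Norm}.
\end{proof}

\begin{para}\textbf{Boxed tori.}
Let $T$ be an essential torus transverse to a link $L$. Cutting along $T$ produces a manifold $P$ containing a tangle $\tau$. We say that $T$ is \emph{boxed} if there are a product structure $P = T^2 \times I$ and a disk $D \subset T^2$ such that $\tau$ misses $\bdy D \times I$, and the part of $\tau$ outside $D \times I$ consists of vertical arcs $\{x\} \times I$. In this situation, every component of $L$ disjoint from $T$ lies in $D \times I$, and is therefore null-homotopic.
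\end{para}

\begin{lemma}\label{Lem:Tilt}
Suppose that $T$ is boxed, is dual to $\phi$, and meets $L$ in $w_L(\phi)$ points. Then $w_L$ is linear in a neighborhood of $\phi$.
\end{lemma}

\begin{proof}
The tangle $\tau$ has equally many endpoints on the two ends of $P$, and hence equally many on $D \times \{0\}$ and $D \times \{1\}$. After adjusting the product structure on $D \times I$, we may assume that both sets of endpoints lie over the same finite subset of $D$.

Let $L^*$ be the link obtained by replacing $\tau \cap (D \times I)$ with vertical arcs having the same endpoints. The $I$--coordinate defines a non-singular closed $1$--form $dz$ on $\TT^3$ in the class $\phi$. Orient $L^*$ so that $dz$ is positive along it. Then $\phi([L^*]) = w_L(\phi)$.

Choose closed $1$--forms that represent a basis of $H^1(\TT^3;\RR)$ and vanish near the disk $\Delta = D \times \{\frac12\}$. Add small multiples of these to $dz$. In this way, every rational class $\psi$ near $\phi$ is represented by a non-singular closed form that is positive along $L^*$ and equals $dz$ near $\Delta$. This form defines a fibration of $\TT^3$ by tori, with $\Delta$ contained in one fiber.

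Let $F$ be any other fiber. We can isotope $L$ so that it agrees with $L^*$ outside an arbitrarily thin neighborhood of $\Delta$. Then $F \cap L = F \cap L^*$, and all intersections with $L^*$ are positive. By homogeneity and continuity,
\[
w_L(\psi) \le \psi([L^*]) \qquad \text{for all $\psi$ near $\phi$.}
\]
Equality holds at $\phi$, and $w_L$ is convex. Hence equality holds near $\phi$.
\end{proof}

\begin{para}\label{Minimal}\textbf{Minimal and efficient tori.}
We shall also use tori that contain components of $L$. A union $\Theta$ of disjoint essential tori is \emph{in position} if each component of $L$ is either transverse to $\Theta$ or an essential curve on $\Theta$. The transverse intersection points are called \emph{crossings}. A component lying on $\Theta$ can be pushed off without creating crossings.

Let $L_0$ be a possibly empty sublink of $L$. An essential torus $T$ in position is \emph{minimal relative to $L_0$} if it has no crossings on $L_0$, and has the fewest crossings among such tori in its homology class.

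We call $\Theta$ \emph{efficient} if there is no pair of disks $D \subset \Theta$ and $D' \subset \TT^3$, both transverse to $L$, such that
\[
\bdy D' = \bdy D, \qquad D' \cap \Theta \subset D, \qquad D' \cap L \subsetneq D \cap L .
\]
Exchanging $D$ for $D'$ would remove crossings and preserve the homology class. Hence a minimal torus is efficient.
\end{para}

\section{Cutting along tori}\label{Sec:Cutting}

In this section we examine how the pieces of \S\ref{Pieces} can sit inside $T^2 \times I$. The main result is Lemma \ref{Lem:Returning}, which uses an arc of the link that turns back to produce an annulus of the guts.

\begin{para}\label{Standing}\textbf{Standing hypotheses and conventions.}
Let $L \subset \TT^3$ be a hyperbolic link with no unknotted component. Let $\Theta$ be an efficient union of one or two essential tori in position. Set $N = E(L)$ and $S = \Theta \cap N$.

In forming $N$, we allow a component of $L$ lying on $\Theta$ to be thickened first to an annulus that contains it as an essential curve and misses the other components. This annulus must meet $\Theta$ in essential curves, and must be a union of subannuli that cross a complementary region of $\Theta$ from one end to the other. The thickening does not change the topological type of $N$.

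We assume that every component of $S$ has negative Euler characteristic. The boundary of a compressing disk for $S$ would bound a disk in $\Theta$ containing crossings. So $S$ is incompressible by efficiency, and \S\ref{Pieces} applies.

Let $P \cong T^2 \times I$ be a component of $\TT^3$ cut along $\Theta$. We call its boundary tori the \emph{top} and the \emph{bottom}. A properly embedded arc or annulus in $P$ is \emph{spanning} if it meets both, and \emph{returning} otherwise. An annulus is \emph{tubular} if its boundary curves bound disks in $\bdy P$, and \emph{sloped} otherwise. A returning sloped annulus is parallel, across a solid torus, to an annulus in $\bdy P$. Disjoint spanning sloped annuli are parallel to one another.
\end{para}

\begin{lemma}\label{Lem:Basic}
The pieces contained in $P$ have the following properties.
\begin{enumerate}
\item Every $I$--bundle piece is a product.
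\item The annuli of a solid torus piece are longitudinal. Hence there are at least three of them.
\item The annuli of a cusp collar are sloped. The corresponding component of $L$ is isotopic, in the complement of the other components, to an essential curve on $\bdy P$.
\end{enumerate}
\end{lemma}

\begin{proof}
A twisted $I$--bundle would contain a properly embedded M\"obius band. Its boundary would be divisible by $2$ in $H_1(P)$, and so would bound a disk in $\bdy P$. This is impossible, since $\TT^3$ contains no projective plane.

Next, $\TT^3$ has no connected summand that is a non-trivial lens space or $S^2 \times S^1$. This gives the following observation.
\begin{itemize}
\item[$(*)$] If an essential curve on the boundary of a solid torus $J \subset \TT^3$ bounds a disk outside $J$, then the curve is a longitude, and the core of $J$ is unknotted.
\end{itemize}
Let $J$ be either a solid torus piece, or a cusp collar together with the tubular neighborhood that it surrounds. Let $\gamma$ be the core of a component of $J \cap \bdy P$. If $\gamma$ is essential in $\bdy P$, it is primitive in $H_1(\TT^3)$, and so is a longitude of $J$. Otherwise $(*)$ applies, after shrinking $J$ slightly. The latter case cannot occur for a cusp collar, because $L$ has no unknotted component. This proves (2) and (3).
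\end{proof}

\begin{lemma}\label{Lem:Tubes}
Let $A \subset P$ be a tubular annulus of a piece. Then the curves of $\bdy A$ bound disjoint disks in $\bdy P$. These disks and $A$ bound a ball $U(A) \subset P$, which we call a \emph{tube}. Any two tubes are nested or disjoint. Furthermore, $A$ is not an annulus of a solid torus piece.
\end{lemma}

\begin{proof}
The first assertion is clear if $A$ is parabolic. Suppose that $A$ is a frontier annulus whose boundary curves bound nested disks $D_1 \subset D_2$, and let $B$ be the annulus between the two curves. Efficiency, applied to $D_2$ and $A \cup D_1$, shows that $B$ contains no crossing.

Thus $A \cup B$ is a torus in $N$ containing a curve that is essential in $N$. Since $N$ is hyperbolic, this torus bounds a solid torus $J \subset \TT^3$ that either misses $L$ or meets it only in a core curve. The side of $A\cup B$ containing $\Theta - D_2$ has non-cyclic image in $\pi_1\TT^3$, so $J$ is the region of $P$ between $A$ and $B$. Apply $(*)$ to the disk $D_1$. We find that $J$ misses $L$ and that $A$ is parallel to $B$, which is a contradiction.

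If two tubes were neither nested nor disjoint, their union would be $P$. This is impossible, since a torus is not covered by finitely many disks with disjoint boundaries.

Finally, suppose that the annuli of a solid torus piece $J$ are tubular. Each component of $J \cap \bdy P$ is an annulus lying in a disk, and so has an inner and an outer boundary curve. The piece $J$ lies inside the tube of the annulus attached along the outer curve, and outside the tube of the annulus attached along the inner curve. So these two kinds of annuli alternate around $\bdy J$. Since $J$ has at least three annuli, it lies inside the tubes of two of them. Each of these two tubes contains the frontier of the other, so they are neither nested nor disjoint. This is a contradiction.
\end{proof}

\begin{lemma}\label{Lem:Returning}
Suppose that $\Theta$ is a single torus, minimal relative to some sublink.
\begin{enumerate}
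\item A returning sloped annulus in $P$ whose interior misses $L$, and whose boundary misses the crossings, is parallel to an annulus in $\bdy P$ that contains no crossing.
\item No $I$--bundle piece has a returning sloped annulus.
\item Suppose that some arc of $L \cap P$ returns to the top. Then some piece $G$ of the guts has a tubular annulus $A$ that returns to the top, such that $G$ lies outside $U(A)$. The same holds for the bottom.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) failed, exchanging the two parallel annuli would remove crossings.

For (2), let $Y = F \times I$ be such a piece. Then $F_0 = F \times \{0\}$ and $F_1 = F \times \{1\}$ lie in the same end of $P$, say the top. Each $F_i$ has exactly two essential boundary curves, and capping off its other boundary curves with disks gives an annulus $\widehat F_i$. Since $\chi(F)<0$, each $\widehat F_i$ contains a crossing.

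Let $A$ and $A'$ be the sloped annuli of $Y$. By (1), they are parallel to the two complementary annuli of $\widehat F_0 \cup \widehat F_1$ in the top. Hence the torus $\widehat F_0 \cup A \cup \widehat F_1 \cup A'$ is isotopic to the top. On the other hand, it differs from $\bdy Y$ by a sum of spheres, and so is null-homologous in $P$. This contradiction proves (2).

For (3), the parabolic annulus around the given arc is tubular and returns to the top. Among all annuli of pieces with these two properties, choose $A$ so that $U(A)$ is maximal. Let $Y$ be the piece that meets $A$ from outside $U(A)$. By Lemmas \ref{Lem:Basic} and \ref{Lem:Tubes}, either $Y$ belongs to the guts, or $Y = F \times I$ with $F_0$ and $F_1$ in the top.

Consider the second case. By (2), all the annuli of $Y$ are tubular. The surface $F$ is planar, since two disjoint copies of it lie in a torus. Hence $F_0$ lies in the disk bounded by one of its boundary curves. The tube of the corresponding annulus contains $Y$, and therefore properly contains $U(A)$. This contradicts the choice of $A$.
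\end{proof}

\section{Tori crossed in both directions}\label{Sec:Both}

The goal of this section is the following proposition.

\begin{proposition}\label{Prop:Boxed}
Let $L \subset \TT^3$ be a minimizer. Let $T$ be an essential torus, transverse to $L$ and minimal relative to some sublink. If some component of $L$ crosses $T$ in both directions, then $T$ is boxed.
\end{proposition}

We assume these hypotheses throughout the section. By Corollary \ref{Cor:Minimizer}, the results of Section \ref{Sec:Cutting} apply with $\Theta = T$. The component that crosses $T$ in both directions supplies an arc of $L \cap P$ returning to the top, and another returning to the bottom.

\begin{lemma}\label{Lem:NoCollar}
No piece of $Q$ is a cusp collar.
\end{lemma}

\begin{proof}
Suppose otherwise. By Lemma \ref{Lem:Basic}, we may isotope a component $K$ of $L$ onto $T$ without changing the crossings. The torus $T$ remains minimal.

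Define a \emph{ladder} of length $k \ge 0$ to consist of:
\begin{itemize}
\item disjoint curves $\gamma_0, \dots, \gamma_k$ on $T$, one of which is $K$;
\item disjoint spanning annuli $A_1, \dots, A_k$ in $P$, missing $L - K$, such that $A_i$ joins the bottom copy of $\gamma_{i-1}$ to the top copy of $\gamma_i$.
\end{itemize}
The curves of a ladder cut $T$ into annuli, and we claim that each contains a crossing. This is clear if $k=0$. Otherwise, suppose that one of these annuli, bounded by $\gamma_i$ and $\gamma_j$ with $i<j$, contains none. Its union with $A_{i+1} \cup \dots \cup A_j$ is a torus, since $\TT^3$ contains no Klein bottle. This torus carries both $[K]$ and a class that crosses $T$ algebraically $j-i$ times, so it is essential. It can be pushed off $L$, contradicting hyperbolicity. This proves the claim.

Hence there is a ladder of maximal length $k$. Thicken $K$ to the annulus $A_1 \cup \dots \cup A_k$, as in \S\ref{Standing}, and let $S$ and $Q$ now denote the resulting surface and cut manifold. The components of $S$ are annuli with at least one puncture each. There are returning sloped parabolic annuli $C$ and $C'$, which surround the bottom copy of $\gamma_k$ and the top copy of $\gamma_0$ respectively.

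We claim that $C$ is an annulus of the guts. By Lemmas \ref{Lem:Parabolic} and \ref{Lem:Returning}(2), it does not lie on a cusp collar or an $I$--bundle. Suppose it lies on a solid torus piece. Then Lemma \ref{Lem:Parabolic} gives an annulus in $Q$ from the core of $C$ to a non-peripheral curve $\delta \subset \bdy_0 Q$. Extend this annulus to $\gamma_k$. If $\delta$ lies in the top, setting $\gamma_{k+1} = \delta$ lengthens the ladder. If $\delta$ lies in the bottom, then both annuli of $T$ between $\gamma_k$ and $\delta$ contain crossings, contradicting Lemma \ref{Lem:Returning}(1). This proves the claim, and the same argument applies to $C'$.

By Lemma \ref{Lem:Returning}(3), the guts also have a returning tubular annulus at each end of $P$. So they have at least four annuli, and $|\chi(\Guts(Q))| \ge 2$. Since $\vol N \le 2\voct$, equality holds in Theorem \ref{Thm:AST}. Thus $\Guts(Q)$ is a union of octahedral components of $Q$, and $\chi(\bdy_0\Guts(Q)) = -4$. It follows that $\bdy_0\Guts(Q)$ has exactly four punctures. These must be the ends of two returning arcs, one at the top and one at the bottom.

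If $k = 0$, then $Q$ is connected, and $\Gamma(Q)$ has two vertices with no edge between them. This contradicts \S\ref{Octahedral}.

If $k \ge 1$, the component $G$ of $Q$ containing $C$ meets the bottom in two surfaces and the top in at least one. Hence $G$ is all of the guts. It therefore contains $C'$, and $\bdy_0 G$ consists of four once-punctured annuli. The annuli $C$ and $C'$, together with two spanning parabolic annuli, form a $4$--cycle in $\Gamma(G)$. The two arcs give edges parallel to $C$ and $C'$. So $\Gamma(G)$ is bipartite, again contradicting \S\ref{Octahedral}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Boxed}]
We return to the transverse torus $T$, with no component thickened. By Lemma \ref{Lem:Returning}(3), the guts have tubular annuli $A_+$ and $A_-$, returning to the top and bottom respectively.

Suppose that $|\chi(\Guts(Q))| \ge 2$. Then equality holds in Theorem \ref{Thm:AST}, so the connected manifold $Q$ is octahedral and $\chi(S) = -2$. Thus $T$ has two crossings, and both arcs of $L \cap P$ are returning. Then $\Gamma(Q)$ is disconnected, which is impossible.

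Hence the guts consist of a single piece $G$ with $\chi(G) = -1$. All its annuli lie on a single component of $\bdy G$, of genus two. This component meets both the top and the bottom, so $G$ has a spanning annulus $A_0$. Since $G$ has at most three annuli, they are exactly $A_+$, $A_-$, and $A_0$. It follows that $G$ meets the top in a pair of pants.

Since $G$ lies outside $U(A_+)$, capping off this pair of pants with the two disks bounded by $\bdy A_+$ produces a disk bounded by a curve of $\bdy A_0$. Therefore $A_0$ is tubular, and $G \subset U(A_0)$. By Lemma \ref{Lem:NoCollar}, every parabolic torus lies in $G$. So every closed component of $L \cap P$ lies in $U(A_0)$.

Next, we claim that there is no solid torus piece. By Lemmas \ref{Lem:Basic} and \ref{Lem:Tubes}, such a piece would have at least three annuli, all sloped. At most two of them can be spanning. So one of them is returning, and by Lemma \ref{Lem:Returning}(1) it is parallel to an annulus of $\bdy P$ without crossings. The region of parallelism contains no arc of $L$. It contains no closed component either, because it is disjoint from the spanning tube $U(A_0)$. Thus a frontier annulus is parallel into $\bdy_0 Q$. This contradiction proves the claim.

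The piece $Y$ that meets $A_0$ from outside $U(A_0)$ is therefore a product $I$--bundle. Its other annuli are spanning, so they do not meet $G$, and they must all be parabolic. Hence the closure of $P - U(A_0)$ is a product in which $L$ consists of vertical arcs. Extending this product structure over the ball $U(A_0)$ shows that $T$ is boxed.
\end{proof}

\begin{corollary}\label{Cor:Three}
A minimizer $L \subset \TT^3$ has exactly three components, and their homology classes are linearly independent.
\end{corollary}

\begin{proof}
Let $K$ be a component of $L$, and let $W \subset H^1(\TT^3;\RR)$ be a rational plane that annihilates $[K]$. Let $\phi$ be the primitive class on the ray through a vertex of the unit polygon of $w_L|W$, and let $T$ be a torus realizing $w_L(\phi)$. We observe that \emph{$T$ is disjoint from $K$}. Otherwise $K$ would cross $T$ in both directions. Then Proposition \ref{Prop:Boxed} and Lemma \ref{Lem:Tilt} would make $w_L$ linear near $\phi$, which is false at a vertex.

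If every component of $L$ were null-homologous, this observation would give an essential torus disjoint from $L$. So we may choose $K$ with $[K] \ne 0$, and let $W$ be the annihilator of $[K]$. The vertices of the polygon span $W$. By the observation and Lemma \ref{Lem:Norm}, the seminorm $w_K$ vanishes on $W$.

Suppose that some primitive class $\phi_0$ vanishes on every component of $L$. Then $\phi_0 \in W$, so there is a transverse torus $T_0$, dual to $\phi_0$, that is minimal relative to $K$. Some component of $L$ meets $T_0$, and must cross it in both directions. By Proposition \ref{Prop:Boxed}, $T_0$ is boxed. Since $K$ misses $T_0$, it is null-homotopic, a contradiction.

Hence three components of $L$ have independent homology classes. Their union meets every essential torus. By Corollary \ref{Cor:Minimizer}, it is all of $L$.
\end{proof}

\section{Links with three components}\label{Sec:Three}

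Throughout this section, $L = L_1 \cup L_2 \cup L_3$ is a minimizer in $\TT^3$, with its components numbered arbitrarily. A \emph{rod} is a knot isotopic in $\TT^3$ to a closed geodesic. We first show that two of the components are rods, and then identify the link.

\begin{lemma}\label{Lem:Separate}
There are two disjoint essential tori that miss $L_1 \cup L_2$, and whose union separates $L_1$ from $L_2$.
\end{lemma}

\begin{proof}
By Corollary \ref{Cor:Minimizer}, some essential torus misses $L_1 \cup L_2$. Cut along it to obtain $P \cong T^2 \times I$, and let $E$ be the exterior of $L_1 \cup L_2$ in $P$. Neither component lies in a ball, so $E$ is irreducible. By \S\ref{Gromov},
\[
V(E) = V(E(L_1 \cup L_2)) < \vol E(L) \le 2\voct .
\]

A JSJ torus of $E$ is either parallel in $P$ to the ends of $P$, in which case we call it horizontal, or bounds a region with cyclic image in $\pi_1 P$. Since $[L_1]$ and $[L_2]$ are independent, no such region contains both components.

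Suppose that no horizontal JSJ torus separates $L_1$ from $L_2$. Then both lie between two consecutive horizontal tori, where we count the ends of $P$ as horizontal. Let $Z$ be the JSJ piece adjacent to these two tori. It has two further boundary tori, which bound regions with cyclic image containing $L_1$ and $L_2$ respectively.

Thus $Z$ has at least four boundary components, and $V(Z) < 2\voct$. By Yoshida's theorem, $Z$ is not hyperbolic, so it is Seifert fibered. A fiber on a horizontal boundary torus is non-zero in $H_1(P)$. Looking at the other two tori, we see that this class is a rational multiple of both $[L_1]$ and $[L_2]$. This is a contradiction. Hence some horizontal torus separates $L_1$ from $L_2$ in $P$.
\end{proof}

\begin{lemma}\label{Lem:Rods}
At least two components of $L$ are rods.
\end{lemma}

\begin{proof}
Suppose that neither $L_1$ nor $L_2$ is a rod. Among the pairs of tori given by Lemma \ref{Lem:Separate}, choose a pair $\Theta$ that meets $L_3$ transversely in as few points as possible. Both tori meet $L_3$, because the three homology classes are independent.

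A disk exchange as in \S\ref{Minimal} alters $\Theta$ by a singular sphere missing $L_1 \cup L_2$. This sphere lifts to $\RR^3$, where it cannot enclose a lift of $L_1$ or $L_2$, since those lifts are non-compact. So the exchange preserves the separation property. Hence $\Theta$ is efficient.

By Lemma \ref{Lem:Basic}(3), there is no cusp collar. So the parabolic tori of $L_1$ and $L_2$ lie in the guts, in different components of $Q$. Hence $|\chi(\Guts(Q))| \ge 2$, and equality holds in Theorem \ref{Thm:AST}. But octahedral pieces contain no parabolic tori.
\end{proof}

\begin{proposition}\label{Prop:Standard}
Some diffeomorphism of $\TT^3$ carries $L$ to $\Lstd$.
\end{proposition}

\begin{proof}
Number the components so that $L_1$ and $L_2$ are rods. We have $E(L_1) = F \times S^1$, where $F$ is a once-punctured torus, and we may choose this product structure so that the tori of Lemma \ref{Lem:Separate} are vertical. The region between them that contains $\bdy E(L_1)$ lies over a pair of pants. Take an arc in this pair of pants, from $\bdy F$ to itself, that separates the other two boundary curves. The vertical annulus over this arc extends to an essential torus $T_1$ containing $L_1$. In the same way, the other region contains an essential torus $T_2 \supset L_2$.

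Among all such disjoint pairs in position, choose $\Theta = T_1 \cup T_2$ with the fewest crossings. Then $\Theta$ is efficient, and each $T_i$ is crossed by $L_3$. So Section \ref{Sec:Cutting} applies.

We claim that each of the two regions $P$ contains a piece of the guts. Remove the maximal tubes from $P$. These are disjoint balls with connected frontier, so what remains of $Q \cap P$ is connected. It is a union of pieces glued along sloped annuli, and it includes the parabolic annuli around $L_1$ and $L_2$. On a solid torus or a product $I$--bundle, all sloped annuli have the same slope, and there are no cusp collars. So if $P$ contained no guts, we would have $[L_1] = \pm [L_2]$. This proves the claim.

Since $\vol N \le 2\voct$, Theorem \ref{Thm:AST} shows that each component $G$ of $Q$ is built from a single octahedron. In particular, each $T_i$ has exactly one crossing, and the top and bottom of $G$ are pairs of pants.

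There is only one possibility for $G$. Each pair of pants consists of two white faces. Label the white faces $0,1$ in the bottom and $2,3$ in the top, and label each black face by the three white faces adjacent to it. The gluing respects top and bottom, so it pairs $012$ with $013$, and $023$ with $123$. For each pair, two isometries respect top and bottom, and exactly one of these is compatible with orientability.

The last three paragraphs apply equally to $\Lstd$, with the tori $\{z = \frac12\}$ and $\{z = 0\}$. Hence $G$ is diffeomorphic to the corresponding manifold for $\Lstd$, by a map that respects the parabolic annuli. Each region $P$ therefore has a product structure in which $L_3$ is a vertical arc, and in which $L_1$ and $L_2$ have intersection number one.

Together, these product structures fiber $\TT^3$ over the circle, with $L_3$ as a section and with $L_1$ and $L_2$ in distinct fibers. The monodromy acts trivially on homology, so it is isotopic to the identity on the once-punctured torus. Finally, a non-separating curve on a once-punctured torus is determined up to isotopy by its slope. It follows that $(\TT^3, L)$ is diffeomorphic to $(\TT^3,\Lstd)$.
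\end{proof}

\section{Proofs of the main results}

\begin{para}\label{ProofTorus}\textbf{Proof of Theorem \ref{Thm:IntroTorus}.}
A minimizer exists because volumes are well ordered. By Corollary \ref{Cor:Three} and Proposition \ref{Prop:Standard}, every minimizer is equivalent to $\Lstd$, whose volume is $2\voct$. \qed
\end{para}

For Theorem \ref{Thm:IntroMany}, we need building blocks whose geodesic boundaries match exactly.

\begin{lemma}\label{Lem:Blocks}
There are a closed hyperbolic surface $\Sigma$, and compact connected $3$--manifolds $B$ and $X$ with two boundary components each, such that:
\begin{enumerate}
\item $B$ has a hyperbolic metric with geodesic boundary isometric to $\Sigma \sqcup \Sigma$.
\item $X$ is irreducible, has incompressible boundary, and contains an incompressible torus.
\item For some link $\kappa \subset X$, the manifold $X - \kappa$ has a finite-volume hyperbolic metric with geodesic boundary isometric to $\Sigma \sqcup \Sigma$.
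\end{enumerate}
\end{lemma}

\begin{proof}
We use a theorem of Myers \cite{Myers}. A proper $1$--manifold in a compact, connected $3$--manifold, meeting each boundary sphere at least twice, is homotopic rel boundary to an \emph{excellent} one. This means that its exterior is irreducible and boundary-irreducible, and contains no essential annulus or torus.

Choose excellent $1$--manifolds $\alpha$ and $\alpha' \cup \beta$ in $S^2 \times I$, where $\alpha$ and $\alpha'$ each consist of three spanning arcs and $\beta$ is a knot. Form $W$ from $S^2 \times I$ by replacing a neighborhood of $\beta$ with the exterior of a non-trivial knot, whose longitude is glued to the meridian of $\beta$. Choose an excellent knot $\kappa_0$ in the exterior of $\alpha'$ in $W$.

Give all the arcs cone angle $2\pi/p$, where $p$ is a large odd integer. Apply hyperbolization and \S\ref{Gromov}(3) to the doubles. This shows that the three orbifolds
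\[
(S^2 \times I,\ \alpha), \qquad (S^2 \times I - \beta,\ \alpha'), \qquad (W - \kappa_0,\ \alpha')
\]
are hyperbolic with geodesic boundary. Each boundary component is the sphere with three cone points of order $p$, which has a unique hyperbolic metric.

Let $B$ and $X$ be $\ZZ/p$--covers of $(S^2 \times I,\alpha)$ and $(W,\alpha')$ in which the meridians of the arcs map to $1,1,-2$. Let $\kappa$ be the preimage of $\kappa_0$. Then (1) and (3) hold. The manifold $X$ is obtained by gluing a cover of the second orbifold to covers of the knot exterior, along incompressible tori. This gives (2).
\end{proof}

\begin{para}\label{ProofMany}\textbf{Proof of Theorem \ref{Thm:IntroMany}.}
The double $DB$ is closed and hyperbolic. By \S\ref{Gromov}(2) and the well-ordering of volumes, there is an $\epsilon>0$ such that every non-empty hyperbolic link in $DB$ has volume at least $2\vol B + 2\epsilon$. Suppose that a tangle $\tau \subset B$ has an arc joining the two boundary components. Then its double $D\tau$ has a homologically non-trivial component, so Lemma \ref{Lem:Outer} gives
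\begin{equation}\label{Eq:Cost}
\tfrac12 V(E(D\tau)) \ge \vol B + \epsilon .
\end{equation}

Choose $k \ge 2$ with $k\epsilon > \vol(X-\kappa)$. Glue $X$ and $k$ copies of $B$ in a row by isometries of $\Sigma$, with a copy of $B$ at each end, and call the result $Z$. Then $Z$ is irreducible and has incompressible boundary. Since $B$ is acylindrical, every incompressible annulus in $Z$ is boundary-parallel.

Let $M = DZ$. Let $M_d$ be the $d$--fold cyclic cover of $M$ that consists of $2d$ copies of $Z$ arranged in a circle. We refer to the $2d$ surfaces between these copies as \emph{mirrors}. The double of $\kappa$ is a hyperbolic link in $M$, so
\begin{equation}\label{Eq:Upper}
\tfrac12 \volt(M) \ \le\ \vol(X-\kappa) + k \vol B \ <\ k(\vol B + \epsilon).
\end{equation}

Let $L$ be a minimizer in $M_d$, and set $N = E(L)$. Isotope the union of the boundaries of all copies of $B$ and $X$ so that it meets $L$ in as few points as possible. Since $M_d$ is irreducible, these surfaces meet $N$ in incompressible surfaces. Let $\tau_1, \dots, \tau_{2d}$ be the tangles in which $L$ meets the copies of $Z$.

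We claim that each link $D\tau_i \subset M$ meets every essential torus. Otherwise, choose an essential torus $F$ missing $D\tau_i$ that meets $\bdy Z$ in as few curves as possible. Since $\bdy Z - D\tau_i$ is incompressible in $M - D\tau_i$, none of these curves is trivial on $F$. If there are no curves, then a copy of $F$ lies in $M_d - L$, contradicting hyperbolicity. If there are some, then they cut $F$ into boundary-parallel annuli. So $F$ is homotopic into a surface of genus at least two, which is impossible. This proves the claim.

By Lemma \ref{Lem:Outer}, $V(E(D\tau_i)) \ge \volt(M)$ for every $i$. Applying Theorem \ref{Thm:AST} to the mirrors gives
\[
\volt(M_d) = \vol N \ \ge\ \sum_{i=1}^{2d} \tfrac12 V(E(D\tau_i)) \ \ge\ d \volt(M).
\]
The reverse inequality follows by lifting a minimizer of $M$. Hence $\volt(M_d) = d\volt(M)$.

Now suppose that some $\tau_i$ has an arc joining the two boundary components of its copy of $Z$. This arc traverses all $k$ copies of $B$ there. Apply Theorem \ref{Thm:AST} to the mirrors together with the boundaries of these $k$ copies. By \eqref{Eq:Cost} and \eqref{Eq:Upper},
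\[
\vol N \ \ge\ \tfrac12(2d-1)\volt(M) + k(\vol B + \epsilon) \ >\ d\volt(M),
\]
a contradiction.

Thus each component of $L$ meets at most one mirror, and hence at most two copies of $Z$. Every copy of $Z$ contains an essential torus of $M_d$, and so meets $L$. Therefore $L$ has at least $d$ components. \qed
\end{para}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{The minimal volume orientable hyperbolic 2-cusped 3-manifolds}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3723--3732.

\bibitem{AST} I.~Agol, P.~A. Storm, and W.~P. Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, with an appendix by N.~Dunfield, J. Amer. Math. Soc. \textbf{20} (2007), 1053--1077.

\bibitem{AZ} I.~Agol and Y.~Zhang, \emph{Guts in sutured decompositions and the Thurston norm}, preprint, 2022.

\bibitem{BBBMP} L.~Bessi\`eres, G.~Besson, M.~Boileau, S.~Maillot, and J.~Porti, \emph{Geometrisation of 3-manifolds}, EMS Tracts in Mathematics 13, 2010.

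\bibitem{CFW} D.~Calegari, M.~H. Freedman, and K.~Walker, \emph{Positivity of the universal pairing in 3 dimensions}, J. Amer. Math. Soc. \textbf{23} (2010), 107--188.

\bibitem{CM} C.~Cao and G.~R. Meyerhoff, \emph{The orientable cusped hyperbolic 3-manifolds of minimum volume}, Invent. Math. \textbf{146} (2001), 451--478.

\bibitem{FS} D.~Futer and P.~B. Shalen, \emph{The underlying manifold of a low-volume hyperbolic 3-orbifold}, arXiv:2609.16212.

\bibitem{GMM} D.~Gabai, R.~Meyerhoff, and P.~Milley, \emph{Minimum volume cusped hyperbolic three-manifolds}, J. Amer. Math. Soc. \textbf{22} (2009), 1157--1215.

\bibitem{JS} W.~Jaco and P.~B. Shalen, \emph{Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. \textbf{21} (1979), no.~220.

\bibitem{Jo} K.~Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Mathematics 761, Springer, 1979.

\bibitem{KRSTT} M.~Kegel, A.~Ray, J.~Spreer, E.~Thompson, and S.~Tillmann, \emph{On a volume invariant of 3-manifolds}, arXiv:2402.04839.

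\bibitem{Milley} P.~Milley, \emph{Minimum volume hyperbolic 3-manifolds}, J. Topol. \textbf{2} (2009), 181--192.

\bibitem{Miyamoto} Y.~Miyamoto, \emph{Volumes of hyperbolic manifolds with geodesic boundary}, Topology \textbf{33} (1994), 613--629.

\bibitem{Myers} R.~Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. \textbf{49} (1993), 115--127.

\bibitem{Soma} T.~Soma, \emph{The Gromov invariant of links}, Invent. Math. \textbf{64} (1981), 445--454.

\bibitem{Notes} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton University lecture notes, 1979.

\bibitem{Norm} W.~P. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\bibitem{Yoshida} K.~Yoshida, \emph{The minimal volume orientable hyperbolic 3-manifold with 4 cusps}, Pacific J. Math. \textbf{266} (2013), 457--476.

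\end{thebibliography}

\end{document}
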